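\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S^2}}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Far-field expansions via the Kelvin transform]{Far-Field Expansions for Harmonic Maps via the Kelvin Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alama, Bronsard, Lamy and Venkatraman showed that a minimizing harmonic map $n$ from an exterior domain of $\R^3$ into $\Sp$, with finite energy and far-field value $n_0$, has a multipole expansion with explicit non-harmonic corrections. We give a short proof. The Kelvin transform of the component of $n$ orthogonal to $n_0$ solves an elliptic system which is regular at the origin, and the expansion is Taylor's formula for that transform. The same argument shows that the full expansion converges, and it corrects two numerical coefficients in the original statement. We also shorten the proof of their formula relating the $1/r$ term to the gradient of the minimal energy of a particle in a nematic.
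\end{abstract}

\maketitle

\section{Introduction}

This article concerns the distortion that a small particle produces, at large distances, in a surrounding nematic liquid crystal. Following Brochard and de Gennes \cite{BdG}, physicists model that distortion by a harmonic function and treat the particle as a collection of electric multipoles; see for instance \cite{LPCS}. A rigorous basis for this electrostatics analogy was provided by Alama, Bronsard, Lamy and Venkatraman \cite{ABLV}. The energy of several small particles has since been expanded in \cite{BLSV}.

In the model of \cite{ABLV} the particle is a smooth bounded open set $G\subset\R^3$, and the director $n\colon\R^3\setminus G\to\Sp$ minimizes
\begin{align*}
E(n)=\int_{\R^3\setminus G}|\nabla n|^2+F_s(n_{\lfloor\partial G})
\end{align*}
among maps approaching a given $n_0\in\Sp$ as $r=|x|\to\infty$. The term $F_s$ accounts for anchoring. Outside the particle, minimizers satisfy
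\begin{align}\label{eq:EL}
-\Delta n=|\nabla n|^2n.
\end{align}
The main theorem of \cite{ABLV} is an expansion of $n$ up to an error $\mathcal O(1/r^4)$.

The difficulty is that small energy regularity only bounds the right-hand side of \eqref{eq:EL} by $o(1/r^{3})$, which just fails to guarantee $n-n_0=\mathcal O(1/r)$. Two ways of improving this rate are given in \cite{ABLV}. One is a compactness argument based on Luckhaus' extension lemma, and the other estimates the differentiated equation. In both cases the expansion is then built one order at a time, using weighted estimates for Poisson's equation that are proved by spherical harmonics. We are not aware of any other proof.

Our argument needs neither the preliminary decay improvement, nor the weighted estimates, nor the order-by-order construction. It rests on two observations.
\begin{itemize}
\item The component $u$ of $n$ orthogonal to $n_0$ determines $n$ near infinity, and solves $-\Delta u=|\nabla n|^2u$. Since $u$ itself decays, this right-hand side is $\mathcal O(1/r^{7/2})$ from the outset. The borderline term is parallel to $n_0$ and never has to be estimated.
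\item The equation for the Kelvin transform $U$ of $u$ contains only even powers of the distance to the origin. Its coefficients are therefore regular there, and $U$ is smooth by interior elliptic regularity.
\end{itemize}

Turning asymptotics at infinity into interior regularity by an inversion is a known idea. Beig and Simon \cite{BS} used conformal compactification in this way for static vacuum space-times. The closest precedent for our second observation is the work of Han and Wang \cite{HW}, who proved that the Kelvin transform of an exterior solution of the minimal surface equation is smooth at the origin; see Han and Hung \cite{HH} for analyticity and a converse. The Kelvin transform is applied to linear equations $-\Delta u=Vu$ in \cite{PZ}. Our contribution is to see that, with the unknown $u$, this method applies to the problem of \cite{ABLV} directly from the small energy estimate.

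\subsection{Far-field expansion for harmonic maps}

The first result is \cite[Theorem~1.1]{ABLV}, with two coefficients corrected (see Remark~\ref{r:coeff}) and with the additional conclusion \eqref{eq:rep}.

\begin{thm}\label{t:expansion}
Let $n_0\in\Sp$, and let $n\in H^1_{loc}(\R^3\setminus\overline B_1;\Sp)$ satisfy
\begin{align}\label{eq:finite}
\int_{\R^3\setminus\overline B_1}\frac{|n-n_0|^2}{r^2}+\int_{\R^3\setminus\overline B_1}|\nabla n|^2<\infty.
\end{align}
Suppose that $n$ minimizes the Dirichlet energy among $\Sp$-valued maps that differ from it only in a compact subset of $\R^3\setminus\overline B_1$. Then there are vectors $v_0,p_j,c_{k\ell}\in\R^3$, all orthogonal to $n_0$, such that as $r\to\infty$
\begin{align}
n&=n_0+n_{harm}+n_{corr}+\mathcal O\left(\frac1{r^4}\right),\label{eq:expansion}\\
n_{harm}&=\frac{v_0}{r}+\sum_{j=1}^3p_j\,\partial_j\left(\frac1r\right)+\sum_{k,\ell=1}^3c_{k\ell}\,\partial_k\partial_\ell\left(\frac1r\right),\nonumber\\
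n_{corr}&=-\frac{|v_0|^2}{2r^2}\,n_0-\frac{|v_0|^2}{6r^3}\,v_0-\frac1r\sum_{j=1}^3(v_0\cdot p_j)\,\partial_j\left(\frac1r\right)n_0.\nonumber
\end{align}
Moreover, there are $R>1$ and a real analytic map $U\colon B_{1/R}\to n_0^\perp$ such that
\begin{align}\label{eq:rep}
n=u+\sqrt{1-|u|^2}\,n_0,\qquad u(x)=\frac1r\,U\left(\frac{x}{r^2}\right)\qquad\text{for }r>R.
\end{align}
\end{thm}

By \eqref{eq:rep}, the expansion continues to all orders, contains no logarithms, converges for large $r$, and can be differentiated term by term.

\begin{rem}\label{r:coeff}
In the arXiv version of \cite{ABLV}, the first and third terms of $n_{corr}$ are printed with the factors $1$ and $\frac13$, where we have $\frac12$ and $1$. The first is a misprint, as $\frac12$ appears in the proof given there. The second is a slip in applying the identity $\Delta(x_j/r^4)=4x_j/r^6$. The values in \eqref{eq:expansion} are forced by the constraint $|n|=1$, and the example in Appendix~\ref{a:example} shows that no other values are possible. Both terms vanish when $v_0=0$, so the corollaries in \cite{ABLV} are unaffected.
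\end{rem}

\begin{rem}
Minimality enters only through \eqref{eq:EL} and the small energy estimate. Like the second proof in \cite{ABLV}, ours therefore covers stationary harmonic maps, by \cite{Bet}. On the other hand the Kelvin transform is tied to the Laplacian, and we make no claim about unequal elastic constants.
\end{rem}

\subsection{Characterization of the leading-order term}

Now let $F_s\colon H^{1/2}(\partial G;\Sp)\to[0,\infty]$ be weakly lower semicontinuous and not identically $+\infty$, and set
\begin{align*}
\hat E(n_0)=\min\Big\{E(n)\colon n\in H^1_{loc}(\R^3\setminus G;\Sp),\ \int_{\R^3\setminus G}\frac{|n-n_0|^2}{1+r^2}+|\nabla n|^2<\infty\Big\}.
\end{align*}
This minimum exists by the direct method: any boundary map has a finite-energy $\Sp$-valued extension equal to $n_0$ far away \cite[Lemma~A.1]{HKL}, and Hardy's inequality gives coercivity. After a rescaling, Theorem~\ref{t:expansion} applies to each minimizer $n$, so that $v_0=\lim_{r\to\infty}r(n-n_0)$ is defined.

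The second result is \cite[Theorem~1.4]{ABLV}, with a constant that no longer depends on $F_s$.

\begin{thm}\label{t:torque}
The function $\hat E$ is Lipschitz on $\Sp$. There is $C=C(G)$ such that, for all $n_0,m_0\in\Sp$ and every minimizer $n$ achieving $\hat E(n_0)$,
\begin{align}\label{eq:semiconcave}
\hat E(m_0)\le\hat E(n_0)-8\pi v_0\cdot(m_0-n_0)+C|m_0-n_0|^2.
\end{align}
At every point $n_0$ where $\hat E$ is differentiable, hence almost everywhere, all minimizers satisfy
\begin{align}\label{eq:torque}
\nabla\hat E(n_0)=-8\pi v_0.
\end{align}
\end{thm}

We use the same comparison map as \cite{ABLV}. Computing its energy exactly gives a single inequality from which all three assertions follow.

\subsection{Plan of the article}
Section~\ref{s:expansion} contains the proof of Theorem~\ref{t:expansion}, and Section~\ref{s:torque} that of Theorem~\ref{t:torque}. Appendix~\ref{a:example} justifies Remark~\ref{r:coeff} and is not used in either proof.

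\section{Far-field expansion}\label{s:expansion}

We rely on three standard facts. The first is also the starting point of both proofs in \cite{ABLV}.
\begin{itemize}
\item[(A)] \emph{Small energy regularity} \cite{SU}, \cite[Theorem~2.2]{Sch}. There are $\varepsilon,C>0$ such that, if $n\in H^1(B_\rho(x);\Sp)$ is energy minimizing and $\rho^{-1}\int_{B_\rho(x)}|\nabla n|^2\le\varepsilon$, then $n$ is smooth near $x$ and $|\nabla n(x)|^2\le C\rho^{-3}\int_{B_\rho(x)}|\nabla n|^2$.
\item[(B)] \emph{Removable singularities} \cite{ABR}. A harmonic function in a punctured ball of $\R^3$ which is $o(1/|y|)$ as $y\to0$ extends harmonically to the ball.
\item[(C)] \emph{Interior regularity} \cite{GT}. Let $-\Delta U=f$ in the sense of distributions, and $0<\alpha<1$. If $f\in L^\infty_{loc}$ then $U\in C^{1,\alpha}_{loc}$. If $f\in C^{k,\alpha}_{loc}$ with $k\ge0$, then $U\in C^{k+2,\alpha}_{loc}$.
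\end{itemize}
Below, $C$ denotes constants which may depend on $n$.

\begin{proof}[Proof of Theorem~\ref{t:expansion}]
\textbf{Step 1: Projection.}
Since the energy is finite, (A) applies in $B_{|x|/2}(x)$ whenever $|x|$ is large. So there is $R>2$ such that, for $r\ge R$, the map $n$ is smooth, solves \eqref{eq:EL}, and satisfies
\begin{align}\label{eq:grad}
|\nabla n|\le Cr^{-3/2}.
\end{align}
If $|x'|\ge|x|\ge R$, we join $x$ to $x'$ by a great-circle arc on $\partial B_{|x|}$ followed by a radial segment, and find $|n(x')-n(x)|\le C|x|^{-1/2}$. Hence $n$ has a limit at infinity, which must be $n_0$ by \eqref{eq:finite}, and $|n-n_0|\le Cr^{-1/2}$.

Enlarge $R$ so that $n\cdot n_0\ge\frac12$ for $r\ge R$, and put $u=n-(n\cdot n_0)n_0$. Projecting \eqref{eq:EL} onto $n_0^\perp$, we have for $r\ge R$
\begin{align}\label{eq:u}
-\Delta u=|\nabla n|^2u,\qquad n=u+\sqrt{1-|u|^2}\,n_0,\qquad |u|\le Cr^{-1/2},\qquad |u|^2\le\tfrac34.
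\end{align}

\medskip
\noindent\textbf{Step 2: Inversion.}
Let $B=B_{1/R}$. For $y\in B\setminus\{0\}$ write $y^*=y/|y|^2$ and define
\begin{align*}
m(y)=n(y^*),\qquad U(y)=\frac{u(y^*)}{|y|}\in n_0^\perp.
\end{align*}
Kelvin's identity reads $\Delta U(y)=|y|^{-5}(\Delta u)(y^*)$, and $|\nabla m(y)|=|y|^{-2}|\nabla n|(y^*)$ because the inversion is conformal. Thus \eqref{eq:grad} and \eqref{eq:u} become
\begin{align}\label{eq:U}
-\Delta U=|\nabla m|^2U,\qquad|\nabla m|^2\le C|y|^{-1},\qquad|U|\le C|y|^{-1/2}\qquad\text{in }B\setminus\{0\}.
\end{align}
Moreover $m=|y|U+\sqrt{1-|y|^2|U|^2}\,n_0$, where the two summands are orthogonal and $|y|^2|U|^2\le\frac34$. Differentiating gives $|\nabla m|^2=W(y,U,\nabla U)$, with
\begin{align}\label{eq:W}
W(y,U,\nabla U)=|U|^2+2\sum_{j}y_j\,U\cdot\partial_jU+|y|^2|\nabla U|^2+\frac{\sum_j\big(y_j|U|^2+|y|^2\,U\cdot\partial_jU\big)^2}{1-|y|^2|U|^2}.
\end{align}
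No odd power of $|y|$ remains. So $W$ is a real analytic function of its arguments on $\{|y||U|<1\}$, including at $y=0$, where it equals $|U|^2$.

\medskip
\noindent\textbf{Step 3: $U$ is smooth at the origin.}
By \eqref{eq:U}, the map $f=|\nabla m|^2U$ satisfies $|f|\le C|y|^{-3/2}$. Its Newtonian potential
\begin{align*}
N(y)=\frac1{4\pi}\int_B\frac{f(z)}{|y-z|}\,dz
\end{align*}
solves $-\Delta N=f$ in the sense of distributions in $B$, and is $C^1$ away from $0$. It is bounded, because $|y-z|^{-1}|z|^{-3/2}\le|y-z|^{-5/2}+|z|^{-5/2}$. By scaling we also have
\begin{align*}
|\nabla N(y)|\le C\int_{\R^3}\frac{dz}{|y-z|^2|z|^{3/2}}=C'|y|^{-1/2}.
\end{align*}
The difference $U-N$ is harmonic in $B\setminus\{0\}$ and is $\mathcal O(|y|^{-1/2})$, so by (B) it extends harmonically to $B$. Consequently $U$ and $|y||\nabla U|$ are bounded near $0$, and
\begin{align}\label{eq:system}
-\Delta U=W(y,U,\nabla U)\,U
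\end{align}
holds in the sense of distributions in all of $B$.

These two bounds and \eqref{eq:W} show that the right-hand side of \eqref{eq:system} is locally bounded, so $U\in C^{1,\alpha}_{loc}(B)$ by (C). Whenever $U\in C^{k+1,\alpha}_{loc}(B)$, the right-hand side is in $C^{k,\alpha}_{loc}(B)$, and (C) gives $U\in C^{k+2,\alpha}_{loc}(B)$. Hence $U\in C^\infty(B;n_0^\perp)$.

A smooth solution of a system $-\Delta U=F(y,U,\nabla U)$ with $F$ real analytic is itself real analytic \cite{Mor}. This proves \eqref{eq:rep}. Analyticity is not needed in the rest of the proof.

\medskip
\noindent\textbf{Step 4: Taylor's formula.}
Let $v_0=U(0)$. At $y=0$, equation \eqref{eq:system} says $\Delta U(0)=-|v_0|^2v_0$. Since $\Delta|y|^2=6$, it follows that
\begin{align*}
U(y)=v_0+P_1(y)+P_2(y)-\frac{|y|^2}{6}|v_0|^2v_0+\mathcal O(|y|^3),
\end{align*}
where $P_1,P_2$ are $n_0^\perp$-valued homogeneous harmonic polynomials of degrees $1$ and $2$. Substituting $y=x/r^2$, we obtain
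\begin{align*}
u&=\frac{v_0}r+\frac{P_1(x)}{r^3}+\frac{P_2(x)}{r^5}-\frac{|v_0|^2}{6r^3}v_0+\mathcal O\left(\frac1{r^4}\right),\\
\sqrt{1-|u|^2}&=1-\frac{|v_0|^2}{2r^2}-\frac{v_0\cdot P_1(x)}{r^4}+\mathcal O\left(\frac1{r^4}\right).
\end{align*}
Finally, the constant vectors $p_j=-\partial_jP_1$ and $c_{k\ell}=\frac16\partial_k\partial_\ell P_2$ lie in $n_0^\perp$. As $\Delta P_2=0$, they satisfy
\begin{align*}
\frac{P_1(x)}{r^3}=\sum_jp_j\,\partial_j\left(\frac1r\right),\qquad\frac{P_2(x)}{r^5}=\sum_{k,\ell}c_{k\ell}\,\partial_k\partial_\ell\left(\frac1r\right).
\end{align*}
Inserting these formulas in $n=u+\sqrt{1-|u|^2}\,n_0$ gives \eqref{eq:expansion}.
\end{proof}

\section{The leading-order term}\label{s:torque}

\begin{proof}[Proof of Theorem~\ref{t:torque}]
Fix a smooth function $\chi$ which vanishes near $\overline G$ and equals $1$ outside a ball, and let $K=\int|\nabla\chi|^2$. Let $n$ achieve $\hat E(n_0)$. For $e\in\Sp$, denote by $\mathcal R(\theta)$ the rotation of angle $\theta$ about $e$.

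\medskip
\noindent\textbf{Step 1: One inequality.} We claim that
\begin{align}\label{eq:key}
\hat E(\mathcal R(\theta)n_0)\le\hat E(n_0)-8\pi\theta\,v_0\cdot(e\times n_0)+K\theta^2\qquad\text{for all }e\in\Sp,\ \theta\in\R.
\end{align}
For any smooth function $\varphi$ we have $\partial_j(\mathcal R(\varphi)n)=\mathcal R(\varphi)(\partial_jn+\partial_j\varphi\;e\times n)$, and therefore
\begin{align}\label{eq:rot}
|\nabla(\mathcal R(\varphi)n)|^2=|\nabla n|^2+2J\cdot\nabla\varphi+|e\times n|^2|\nabla\varphi|^2,\qquad J_j=(e\times n)\cdot\partial_jn.
\end{align}
Taking $\varphi\in C_c^\infty(\R^3\setminus\overline G)$ and using minimality, we recover the classical conservation law $\operatorname{div}J=0$ in $\R^3\setminus\overline G$ (see e.g.\ \cite{Hel}). We test it against $\chi$ times a cut-off function equal to $1$ on a large ball $B_\rho$. Since $J$ is smooth and divergence free outside that ball, we get
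\begin{align*}
\int_{\R^3\setminus G}J\cdot\nabla\chi=\int_{\partial B_\rho}(e\times n)\cdot\partial_rn.
\end{align*}
By \eqref{eq:rep}, $\partial_rn=-v_0/r^2+\mathcal O(1/r^3)$. Letting $\rho\to\infty$ shows that both sides equal $-4\pi v_0\cdot(e\times n_0)$. The map $\mathcal R(\theta\chi)n$ has the same trace as $n$ on $\partial G$ and is admissible for $\hat E(\mathcal R(\theta)n_0)$. So integrating \eqref{eq:rot} with $\varphi=\theta\chi$ proves \eqref{eq:key}.

\medskip
\noindent\textbf{Step 2: Consequences.}
If $v_0\ne0$, choose $e$ with $e\times n_0=v_0/|v_0|$ and take $\theta=2\pi$ in \eqref{eq:key}. This gives $|v_0|\le K/4$.

Given $m_0\in\Sp$, write $m_0=\mathcal R(\theta)n_0$ with $e\perp n_0$ and $\theta\in[0,\pi]$. Then
\begin{align*}
v_0\cdot(m_0-n_0)=\sin\theta\;v_0\cdot(e\times n_0),\qquad0\le\theta-\sin\theta\le\theta^2,\qquad\theta\le2|m_0-n_0|.
\end{align*}
Hence \eqref{eq:key} implies \eqref{eq:semiconcave} with $C=4(2\pi+1)K$. In turn \eqref{eq:semiconcave} gives $\hat E(m_0)-\hat E(n_0)\le(2\pi K+2C)|m_0-n_0|$ for all $m_0$ and $n_0$. So $\hat E$ is Lipschitz, and it is differentiable almost everywhere by Rademacher's theorem.

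Finally, \eqref{eq:key} is an equality at $\theta=0$. If $\hat E$ is differentiable at $n_0$, its two sides thus have the same derivative there, that is, $(\nabla\hat E(n_0)+8\pi v_0)\cdot(e\times n_0)=0$. The vectors $e\times n_0$ span $n_0^\perp$, which contains both $v_0$ and $\nabla\hat E(n_0)$, and \eqref{eq:torque} follows.
\end{proof}

\appendix

\section{An explicit minimizer}\label{a:example}

Take a unit vector $e\perp n_0$ and numbers $a,b\ne0$ with $|a|+|b|\le\pi/2$. For $r>1$, set
\begin{align*}
h=\frac ar+b\,\partial_1\left(\frac1r\right),\qquad n=(\cos h)\,n_0+(\sin h)\,e.
\end{align*}
This map satisfies \eqref{eq:finite}, and it is minimizing. Indeed, if $\tilde n=n$ outside a compact set, then the geodesic distance $d$ from $\tilde n$ to $-e$ equals the harmonic function $h+\pi/2$ outside that set. Therefore
\begin{align*}
\int|\nabla\tilde n|^2\ge\int|\nabla d|^2\ge\int|\nabla h|^2=\int|\nabla n|^2.
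\end{align*}

Suppose that \eqref{eq:expansion} holds for this map, with factors $\lambda$ and $\mu$ in place of $\frac12$ and $1$ in the first and third terms of $n_{corr}$. Assume only that $v_0,p_j\perp n_0$, with $c_{k\ell}\in\R^3$ arbitrary. The components orthogonal to $n_0$ give $v_0=ae$, $p_1=be$ and $p_2=p_3=0$. The remaining component is
\begin{align*}
n\cdot n_0=\cos h=1-\frac{a^2}{2r^2}-\frac{ab}{r}\,\partial_1\left(\frac1r\right)+\mathcal O\left(\frac1{r^4}\right).
\end{align*}
The terms of order $1/r^2$ force $\lambda=\frac12$. The functions $\partial_k\partial_\ell(1/r)$ are even in $x$, so the odd terms of order $1/r^3$ force $\mu=1$.

\begin{thebibliography}{ABLV23}

\bibitem[ABLV23]{ABLV}
S.~Alama, L.~Bronsard, X.~Lamy, and R.~Venkatraman.
\newblock Far-field expansions for harmonic maps and the electrostatics analogy in nematic suspensions.
\newblock {\em J. Nonlinear Sci.}, 33, 2023. Statements are quoted from arXiv:2202.12794.

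\bibitem[ABR01]{ABR}
S.~Axler, P.~Bourdon, and W.~Ramey.
\newblock {\em Harmonic Function Theory}. Second edition, Springer, 2001.

\bibitem[BdG70]{BdG}
F.~Brochard and P.~G. de~Gennes.
\newblock Theory of magnetic suspensions in liquid crystals.
\newblock {\em J. Phys. France}, 31:691--708, 1970.

\bibitem[Bet93]{Bet}
F.~Bethuel.
\newblock On the singular set of stationary harmonic maps.
\newblock {\em Manuscripta Math.}, 78:417--443, 1993.

\bibitem[BLSV26]{BLSV}
L.~Bronsard, X.~Lamy, D.~Stantejsky, and R.~Venkatraman.
\newblock Interaction energies in nematic liquid crystal suspensions.
\newblock Published online by Cambridge University Press, January 2026.

\bibitem[BS80]{BS}
R.~Beig and W.~Simon.
\newblock Proof of a multipole conjecture due to Geroch.
\newblock {\em Comm. Math. Phys.}, 78:75--82, 1980.

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S. Trudinger.
\newblock {\em Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

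\bibitem[H\'el02]{Hel}
F.~H\'elein.
\newblock {\em Harmonic Maps, Conservation Laws and Moving Frames}. Second edition, Cambridge University Press, 2002.

\bibitem[HH26]{HH}
Q.~Han and J.-Y. Hung.
\newblock Solution spaces of the minimal surface and Monge--Amp\`ere equations near infinity.
\newblock arXiv:2611.21693, 2026.

\bibitem[HKL88]{HKL}
R.~Hardt, D.~Kinderlehrer, and F.-H. Lin.
\newblock Stable defects of minimizers of constrained variational principles.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 5:297--322, 1988.

\bibitem[HW24]{HW}
Q.~Han and Z.~Wang.
\newblock Solutions of the minimal surface equation and of the Monge--Amp\`ere equation near infinity, 2024.
\newblock Summarized in \cite[Section~1]{HH}.

\bibitem[LPCS98]{LPCS}
T.~C. Lubensky, D.~Pettey, N.~Currier, and H.~Stark.
\newblock Topological defects and interactions in nematic emulsions.
\newblock {\em Phys. Rev. E}, 57:610--625, 1998.

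\bibitem[Mor58]{Mor}
C.~B. Morrey, Jr.
\newblock On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I. Analyticity in the interior.
\newblock {\em Amer. J. Math.}, 80:198--218, 1958.

\bibitem[PZ24]{PZ}
Y.~Pan and Y.~Zhang.
\newblock On solutions to $-\Delta u=Vu$ near infinity.
\newblock arXiv:2401.05242, 2024.

\bibitem[Sch84]{Sch}
R.~Schoen.
\newblock Analytic aspects of the harmonic map problem.
\newblock In {\em Seminar on Nonlinear Partial Differential Equations}, Math. Sci. Res. Inst. Publ. 2, pages 321--358. Springer, 1984.

\bibitem[SU82]{SU}
R.~Schoen and K.~Uhlenbeck.
\newblock A regularity theory for harmonic maps.
\newblock {\em J. Differential Geom.}, 17:307--335, 1982.

\end{thebibliography}

\end{document}
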